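# Taylor constants form a coefficient field: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a perfect field of characteristic $p>0$, and let $\ell$ be the perfect closure of $k(t)$. Fernández-Lebrón and Narváez-Macarro proved that, in the completion of $k[[X_1,\dots,X_n]]\otimes_k\ell$ at any maximal ideal, the constants of the Taylor Hasse–Schmidt derivations form a coefficient field. We give a short proof using only textbook commutative algebra. Nakayama's lemma shows that the residue field $K$ is perfect. A computation with $p^e$-th powers then shows that Taylor expansion identifies the completion with $K[[T_1,\dots,T_n]]$.

## 1. Introduction

### The theorem

Let $k$ be a perfect field of characteristic $p>0$, and put
$$
A=k[[X_1,\dots,X_n]],\qquad \ell=\bigcup_{m\ge0}k(t^{1/p^m}),\qquad B=A\otimes_k\ell .
$$
Fix a maximal ideal $\mathfrak n$ of $B$. Write $K=B/\mathfrak n$, and write $\bar b\in K$ for the class of $b\in B$. The completion of $B_{\mathfrak n}$ is $\widehat B=\varprojlim_r B/\mathfrak n^r$.

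The Taylor operators $\Delta^{(\alpha)}$, for $\alpha\in\mathbb N^n$, are defined on $A$ by
$$
f(X+T)=\sum_\alpha \Delta^{(\alpha)}(f)\,T^\alpha ,
$$
and are extended $\ell$-linearly to $B$. Expanding $(fg)(X+T)$ and $f(X+T+U)$ gives
$$
\Delta^{(\alpha)}(fg)=\sum_{\beta+\gamma=\alpha}\Delta^{(\beta)}(f)\,\Delta^{(\gamma)}(g),
\qquad
\Delta^{(\alpha)}\Delta^{(\beta)}=\binom{\alpha+\beta}{\beta}\Delta^{(\alpha+\beta)} .
\tag{1}
$$
By the first identity, $\Delta^{(\alpha)}(\mathfrak n^{r+|\alpha|})\subseteq\mathfrak n^r$. So each $\Delta^{(\alpha)}$ has a unique continuous extension to $\widehat B$, which we denote by the same symbol. Put $\Delta^j_i=\Delta^{(ie_j)}$, where $e_j$ is the $j$-th unit vector. The sequence $(\Delta^j_i)_{i\ge0}$ is the Taylor Hasse–Schmidt derivation with respect to $X_j$.

**Theorem** ([FN05, Theorem 2.1]). *For every maximal ideal $\mathfrak n$ of $B$, the set*
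$$
K_0=\{a\in\widehat B:\ \Delta^j_i(a)=0\ \text{ for all } 1\le j\le n \text{ and } i\ge1\}
$$
*is a coefficient field of $\widehat B$. That is, $K_0$ is a subfield that maps isomorphically onto $K$.*

### Previous work

Narváez-Macarro proved the analogue in characteristic zero [N91]. The theorem above is due to Fernández-Lebrón and Narváez-Macarro [FN05], and theirs is the only proof I know of. It rests on four substantial inputs:

- the noetherianity of $B$, and the descent of prime ideals to a finite level $t^{1/p^m}$ [FN03a];
- the computation of the heights of $\mathfrak n$ and $\mathfrak n\cap A$, based on [N91];
- a separable normalization lemma for power series rings, proved in the appendix of [FN05];
- the results of [FN03b] on generating Hasse–Schmidt derivations and on their constants, together with [M, Theorem 30.6].

The proof reduces to $n=1$ by a change of coordinates. It treats that case using a specially chosen generator of $\mathfrak n$ and the implicit function theorem.

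### What is new

The proof below uses none of these four inputs, and it does not use Cohen's structure theorem. It treats all $n$ and all maximal ideals at once, in two lemmas.

1. **The residue field $K$ is perfect.** We prove this directly, by bounding $[K:K^{p^e}]$ independently of $e$. This is the main new step, and the fact does not appear in [FN05].
2. **Taylor expansion is an isomorphism $\widehat B\to K[[T_1,\dots,T_n]]$.** Once $K$ is known to be perfect, this takes a few lines.

The isomorphism carries $K_0$ onto the constant series. It also shows that $\widehat B$ is noetherian and regular of dimension $n$, so these properties become conclusions instead of prerequisites.

Several ingredients are borrowed. For $n=1$, the Taylor map is the isomorphism that [FN05] constructs by other means. Using $p^e$-th powers as approximate constants is the idea behind Teichmüller representatives. Step 2 of Lemma 1 is a classical fact of Artin and Tate [AT], whose short proof we include.

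### Conventions and standard facts

The letter $q$ always denotes a power of $p$. For a ring $R$ of characteristic $p$, we write $R^q$ for the subring of $q$-th powers. For an ideal, such as $\mathfrak n$, the symbol $\mathfrak n^q$ means the ordinary power.

Since $k$ is perfect, $A^q=k[[X_1^q,\dots,X_n^q]]$ and $\ell^q=\ell$. Sorting monomials by their exponents modulo $q$ therefore gives
$$
A=A^q[X_1,\dots,X_n],\qquad B=B^q[X_1,\dots,X_n].
\tag{2}
$$

Besides prime avoidance and the basic properties of noetherian and artinian rings, we use four textbook facts.

- **(a)** A local subring $(D,\mathfrak m)$ of a field is contained in a valuation ring of that field whose maximal ideal contains $\mathfrak m$ [M, Theorem 10.2].
- **(b)** If a field is integral over a subring, then that subring is a field [AM, Proposition 5.7].
- **(c)** (Krull) In a noetherian domain, every nonzero nonunit lies in a prime of height one [AM, Corollary 11.17].
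- **(d)** (Nakayama) If $N$ is a submodule of a finitely generated module $M$, and $M=N+uM$ with $u$ in the Jacobson radical, then $M=N$ [AM, Corollary 2.7].

## 2. The residue field is perfect

**Lemma 1.** $K=K^p$.

*Proof.* Regard $\ell$ as a subfield of $K$, and let $D$ be the image of $A$ in $K$. Then $D$ is a noetherian local domain with residue field $k$. Call its maximal ideal $\mathfrak m$. As a ring, $K$ is generated by $D$ and $\ell$.

*Step 1. We construct a noetherian local ring $S$ and an element $u\in\ell$ such that $S[1/u]$ is a field.*

Take a valuation ring of $K$ as in (a). It contains $t$ or $t^{-1}$. Replacing $t$ by $t^{-1}$ does not change $\ell$, so we may assume that it contains $t$. Then $\mathfrak mD[t]$ is a proper ideal of the subring $D[t]\subseteq K$. Choose a maximal ideal $\mathfrak M$ of $D[t]$ containing it, and put
$$
S=D[t]_{\mathfrak M}\subseteq K .
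$$
This is a noetherian local domain. Since $D=k+\mathfrak m$, the polynomial ring $k[t]$ maps onto the residue field $D[t]/\mathfrak M$. Hence $\mathfrak M\cap k[t]=(u)$ for an irreducible polynomial $u$, and the residue field of $S$ is finite over $k$.

Polynomials in $k[t]$ not divisible by $u$ are units of $S$. So $S[1/u]$ contains $k(t)$ as well as $D$. Since $\ell$ is algebraic over $k(t)$, the field $K$ is integral over $S[1/u]$. By (b), $S[1/u]$ is a field.

*Step 2. The dimension $d=\dim_k S/uS$ is finite.*

Because $S[1/u]$ is a field, every nonzero prime of $S$ contains the nonzero nonunit $u$. The primes of height one are therefore minimal over $uS$, so they are finite in number. By (c) they cover the maximal ideal of $S$, and by prime avoidance the maximal ideal is one of them. Thus $S/uS$ is an artinian local ring. Its residue field is finite over $k$, so $d<\infty$.

*Step 3. For every $q$, we have $[K:K^q]\le d$.*

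Choose $s_1,\dots,s_d\in S$ with $S=\sum_i ks_i+uS$. Consider the subring $C=S^q[u]$ of $S$, which contains $k=k^q$.

By (2) and the identity $a/s=as^{q-1}(1/s)^q$, we have $S=S^q[\bar X_1,\dots,\bar X_n,t]$. Each of these generators has its $q$-th power in $S^q$, so $S$ is a finitely generated $C$-module. Moreover, any $z\in1+uC$ is a unit of $S$, and its inverse $z^{q-1}(1/z)^q$ lies in $C$. So $u$ is in the Jacobson radical of $C$. Now (d) gives
$$
S=Cs_1+\dots+Cs_d .
$$
Since $u\in\ell=\ell^q\subseteq K^q$, we have $C\subseteq K^q$. Hence $K^qs_1+\dots+K^qs_d$ contains $D$ and is stable under multiplication by $\ell$. It is therefore all of $K$, which proves the bound.

Finally, Frobenius identifies each extension $K^{p^i}/K^{p^{i+1}}$ with $K/K^p$. Thus
$$
[K:K^p]^e=[K:K^{p^e}]\le d\qquad\text{for all } e\ge1,
$$
and so $[K:K^p]=1$. ∎

## 3. Taylor expansion is an isomorphism

Write $K[[T]]=K[[T_1,\dots,T_n]]$, and let $I=(T_1,\dots,T_n)$ be its maximal ideal. Define
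$$
\tau:B\longrightarrow K[[T]],\qquad \tau(b)=\sum_\alpha\overline{\Delta^{(\alpha)}(b)}\;T^\alpha .
$$
By (1), $\tau$ is a ring homomorphism. The constant term of $\tau(b)$ is $\bar b$, so $\tau(\mathfrak n)\subseteq I$. We also have
$$
\tau(X_j)=\bar X_j+T_j,\qquad \tau(b^q)=\tau(b)^q\equiv\bar b^{\,q}\pmod{I^q}.
\tag{3}
$$

**Lemma 2.** *For every $q$, the map $B/\mathfrak n^q\to K[[T]]/I^q$ induced by $\tau$ is bijective.*

*Proof.* By Lemma 1, there are $c_j\in B$ with $\bar c_j^{\,q}=\bar X_j$. Put $y_j=X_j-c_j^q$. Then $y_j\in\mathfrak n$, and $\tau(y_j)\equiv T_j\pmod{I^q}$ by (3).

By (2), $B=B^q[y_1,\dots,y_n]$. So every $b\in B$ is a finite sum $\sum_\alpha b_\alpha^q\,y^\alpha$ with $b_\alpha\in B$. For any such sum, (3) gives
$$
\tau\Big(\sum_\alpha b_\alpha^q\,y^\alpha\Big)\equiv\sum_{|\alpha|<q}\bar b_\alpha^{\,q}\,T^\alpha\pmod{I^q}.
$$
Surjectivity follows, because $K^q=K$.

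For injectivity, suppose that $\tau(b)\in I^q$. The formula shows that $b_\alpha\in\mathfrak n$ whenever $|\alpha|<q$, so $b_\alpha^q\in\mathfrak n^q$ for these $\alpha$. For the remaining $\alpha$ we have $y^\alpha\in\mathfrak n^q$. Hence $b\in\mathfrak n^q$. ∎

**Proof of the Theorem.** Taking the inverse limit over $q$ in Lemma 2 gives an isomorphism of topological rings
$$
\widehat\tau:\widehat B\xrightarrow{\ \sim\ }K[[T]],
$$
which induces the identity on the residue field $K$.

Let $\Delta_T^{(\beta)}$ be the $K$-linear Taylor operators of $K[[T]]$ with respect to $T$. For $b\in B$, the second identity in (1) gives
$$
\tau\big(\Delta^{(\beta)}b\big)
=\sum_\alpha\binom{\alpha+\beta}{\beta}\,\overline{\Delta^{(\alpha+\beta)}(b)}\;T^\alpha
=\Delta_T^{(\beta)}\big(\tau(b)\big).
$$
By continuity, $\widehat\tau\circ\Delta^{(\beta)}=\Delta_T^{(\beta)}\circ\widehat\tau$ on $\widehat B$. So $\widehat\tau(K_0)$ is the set of series killed by all the operators $\Delta_T^{(ie_j)}$ with $i\ge1$.

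These are exactly the constant series. Indeed, constants are killed. Conversely, if $g$ has a nonzero coefficient at $T^\alpha$ and $i=\alpha_j\ge1$, then $\Delta_T^{(ie_j)}g$ has that same coefficient at $T^{\alpha-ie_j}$.

Therefore $K_0=\widehat\tau^{-1}(K)$, which is a coefficient field of $\widehat B$. ∎

## 4. Two remarks

**Uniqueness.** The field $K_0$ is the only coefficient field of $\widehat B$. Any coefficient field is perfect by Lemma 1, so $\widehat\tau$ maps it into $\bigcap_q K[[T]]^q=K$. It is thus contained in $K_0$, and it equals $K_0$ because both map isomorphically onto $K$.

**The role of the perfect closure.** By [FN05, Example 2.3], the theorem fails if $\ell$ is replaced by $k(t)$, with $n=1$ and $\mathfrak n=(X^pt-1)$. Both of our lemmas fail in that example. The residue field is $k((X))$, which is imperfect. The Taylor map sends the generator $X^pt-1$ to $tT^p$, which does not generate $(T)$.
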